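\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\title{Locally linear J\'onsson groups with no proper abnormal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\R}{\mathcal{R}}

\begin{document}

\begin{abstract}
For every infinite regular cardinal $\lambda$ we construct, in ZFC, a simple group of cardinality $\lambda^+$ whose finitely generated subgroups are linear over $\mathbb{Z}$. It has no proper subgroup of cardinality $\lambda^+$, no non-discrete Hausdorff group topology and no proper abnormal subgroup. Thus problems of Kurosh, Markov and Revin have a common solution which is locally residually finite.
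\end{abstract}

\maketitle

\section{Introduction}

An uncountable group is called \emph{J\'onsson} if all of its proper subgroups have smaller cardinality. A subgroup $H \leq G$ is called \emph{abnormal} if each $g \in G$ lies in $\langle H, g^{-1}Hg \rangle$. Shelah \cite{Sh} answered a question of Kurosh by constructing a J\'onsson group of cardinality $\aleph_1$, and further examples appear in \cite{Ob, Cor2, PR}. Recently Corson \cite{Cor} answered a question of Revin \cite[Problem 19.74]{Kou} by constructing infinite simple groups without proper abnormal subgroups, one of them a J\'onsson group.

Corson's groups are assembled from infinite two-generator simple groups. In the theory of generalized soluble and nilpotent groups it is customary to exclude such examples by assuming that groups are \emph{locally graded}, meaning that every nontrivial finitely generated subgroup has a nontrivial finite quotient. One would like to know whether this assumption rules out simple groups without proper abnormal subgroups, and whether it rules out J\'onsson groups, which are the basic obstruction in work such as \cite{dGT}. We show that it rules out neither, and that much stronger local assumptions do not help.

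\begin{theorem}\label{main} Let $\lambda$ be an infinite regular cardinal. There is a group $G$ of cardinality $\lambda^+$ which
\begin{enumerate}
\item is a directed union of torsion-free hyperbolic virtually special groups, so that each finitely generated subgroup embeds in some $GL_d(\mathbb{Z})$ and is residually finite;
\item is J\'onsson;
\item is simple;
\item has no maximal subgroup and no proper abnormal subgroup;
\item has no non-discrete Hausdorff group topology; and
\item has bounded orbits in every isometric action on a metric space.
\end{enumerate}
Furthermore, let
$$w(a,b) = ab\,a^2b\,a^3b \cdots a^{1000}b.$$
If $X \subseteq G$ has cardinality $\lambda^+$, then every element of $G$ equals $w(a,b)$ for some $a, b \in X$.
\end{theorem}

The new feature is (1). As far as we know, no locally graded J\'onsson group of any cardinality was previously known, even consistently. Groups which are boundedly generated by each subset of full cardinality were obtained by Shelah \cite{Sh} assuming $2^{\lambda} = \lambda^+$, and they gave the first (consistent) answer to Markov's question whether an infinite group can satisfy (5). Po\'or and Rinot \cite{PR} obtained such groups in ZFC for all regular $\lambda$. Theorem \ref{main} covers the same cardinals as their result.

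The group is the union of a chain of length $\lambda^+$, each step of which consists of $\lambda$ small cancellation quotients of amalgamated products. This scheme is Shelah's, and its organization by two colorings of pairs of ordinals follows \cite{PR}. To obtain (1) we add two ingredients. The first is that such a quotient of an amalgam of virtually special hyperbolic groups is again virtually special (Lemma \ref{special}). Its proof uses the walls of Wise \cite{W} and a theorem of Groves and Manning \cite{GM}; for free products compare \cite{MS, EN}. The second is a locally finite closure operation on the generators, for which each finite closed set generates a group built by finitely many such quotients. Abnormal subgroups are excluded as in \cite{Cor}, by means of normal subgroups placed cofinally in the chain.

Section \ref{background} contains the results we quote and the lemmas needed for the induction. The group is constructed and its properties are checked in Section \ref{construction}.

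\section{Background Results}\label{background}

The set theory we need is collected in the next statement. Part (i) describes the sets $\{\alpha < \beta \mid \rho(\alpha, \beta) < i\}$ for Todorcevic's subadditive function $\rho$ \cite[Sections 3.1 and 9.1]{T2}. Part (ii) is from \cite{T1}, and (iii) is a case of the free set theorem \cite{Haj}.

\begin{proposition}\label{sets} Let $\lambda$ be an infinite regular cardinal and $\kappa = \lambda^+$.
\begin{enumerate}[(i)]
\item For each $\beta < \kappa$ there is a continuous nondecreasing chain of sets $(D_{\beta, i} : i \leq \lambda)$, with $D_{\beta, 0} = \emptyset$, $D_{\beta, \lambda} = \beta$ and $|D_{\beta, i}| < \lambda$ for $i < \lambda$, such that $D_{\delta, i} = D_{\beta, i} \cap \delta$ whenever $\delta \in D_{\beta, i}$.
\item There is a function $\pi: [\kappa]^2 \to \kappa$ which maps $[I]^2$ onto $\kappa$ for every $I \subseteq \kappa$ of cardinality $\kappa$.
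\item If $I \subseteq \kappa$ has cardinality $\kappa$ and $j < \lambda$, then there is $I' \subseteq I$ of cardinality $\kappa$ such that $\alpha \notin D_{\beta, j}$ for all $\alpha, \beta \in I'$.
\end{enumerate}
\end{proposition}

A subgroup $C \leq A$ is \emph{malnormal} if $C \cap a^{-1}Ca = \{1\}$ for all $a \in A \setminus C$. In that case, for $a \in A \setminus C$, the product $cac'$ determines $c, c' \in C$. If $A$ is also torsion-free, then $a^m \notin C$ for $m \neq 0$.

A group is \emph{virtually special} if some subgroup of finite index is the fundamental group of a compact special cube complex \cite{HW}. A group $\Gamma$ is \emph{hyperbolic relative to} a subgroup $B$ if it has a finite presentation relative to $B$ with linear relative Dehn function \cite{Os}. Here every element of $B$ is a letter, and the relations of $B$ cost nothing.

\begin{proposition}\label{hyp} If a finitely generated group $\Gamma$ is hyperbolic relative to a hyperbolic subgroup $B$, then $\Gamma$ is hyperbolic and $B$ is quasiconvex \cite[Corollary 2.41, Lemma 5.4]{Os}. Moreover the following hold in any hyperbolic group $\Gamma$.
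\begin{enumerate}[(i)]
\item If $C$ is a malnormal quasiconvex subgroup, then $\Gamma$ is hyperbolic relative to $C$ \cite[Theorem 7.11]{Bow}.
\item For such $C$ and a finite set $\Phi \subseteq \Gamma$ there is a constant $M$ with the following property. If $\gamma = c_0f_1c_1 \cdots f_mc_m$, with $c_j \in C$ and $f_j \in \Phi$, and the cosets $c_0f_1 \cdots f_jC$ for $0 \leq j \leq m$ are distinct, then the word lengths in $\Gamma$ satisfy $\sum_j |c_j| \leq M(m + 1 + |\gamma|)$ \cite[Lemma 2.27]{Os}.
\item If $E$ is a quasiconvex subgroup and $d > 0$, then the finite sets of left cosets of $E$ which are pairwise within distance $d$ fall into finitely many $\Gamma$-orbits \cite{Sag}, \cite[Section 7]{HrW}.
\item If $A, B$ are quasiconvex subgroups and every element of a subgroup $V$ is conjugate into $A$ or $B$, then a subgroup of finite index in $V$ is conjugate into $A$ or $B$ \cite[Proposition 1]{Min}.
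\item If $\Gamma$ is virtually special, then so are its quasiconvex subgroups, and $\Gamma$ embeds in some $GL_d(\mathbb{Z})$ \cite{HW}.
\item Suppose $\Gamma$ acts cocompactly, not necessarily properly, on a CAT(0) cube complex with quasiconvex hyperplane stabilizers. Then the cell stabilizers are quasiconvex, and if they are virtually special then so is $\Gamma$ \cite[Theorems A and D]{GM}.
\end{enumerate}
\end{proposition}

Put $N = 1000$ and $p = 20$. We shall work with the following hypotheses.
\begin{enumerate}
\item[$(\dagger)_1$] $A$ and $B$ are torsion-free groups with a common subgroup $C$ which is malnormal in both. The group $P = A *_C B$ acts on its Bass--Serre tree $T$. The edge $e$ has stabilizer $C$, and its endpoint $v$ has stabilizer $A$.
\item[$(\dagger)_2$] $\R \subseteq P$ is a set of cyclically reduced elements with $2N$ syllables each. The axis of $r \in \R$ in $T$ is denoted $\ell_r$.
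\item[$(\dagger)_3$] If $r, r' \in \R$ and $\gamma \in P$, and $\ell_r$ and $\gamma\ell_{r'}$ share more than $p$ edges, then $r = r'$ and $\gamma \in \langle r \rangle$.
\end{enumerate}

Let $K$ be the normal closure of $\R$ in $P$, and let $\Gamma = P/K$ act on the graph $Y = K \backslash T$. The translates $\gamma\ell_r$ will be called \emph{relator lines}. A segment or line in $T$ is \emph{taut} if it meets each relator line in length at most $N + 2p$. Two facts will be used throughout.
\begin{enumerate}
\item[(G)] If $1 \neq z \in K$ and $y \in T$, then $[y, zy]$ meets some relator line in length at least $2N - 5p$.
\item[(S)] If $[y, y']$ meets $\gamma\ell_r$ in length greater than $N$, then $d(y, zy') < d(y, y')$ for one of $z = \gamma r^{\pm 1}\gamma^{-1}$.
\end{enumerate}
Fact (S) holds because $r$ translates $\ell_r$ by $2N$. Fact (G) is Greendlinger's lemma for amalgams \cite[Theorem V.11.2]{LS}. Indeed, by $(\dagger)_3$ a piece has at most $p + 1$ syllables, so the symmetrization of $\R$ satisfies $C'(\frac{p+2}{2N})$. A normal form of $z$ therefore contains more than $2N - 3p - 6$ syllables of a relator. This gives (G) for $y \in e$, and the general case follows by conjugation.

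By (G), $K$ acts freely on $T$. In particular $A$ and $B$ embed in $\Gamma$.

\begin{lemma}\label{basic} Assume $(\dagger)_1$--$(\dagger)_3$. Every element of $\Gamma$ which is not conjugate into $A$ or $B$ has a lift to $P$ with a taut axis. The group $\Gamma$ is torsion-free, and $A$ and $B$ are malnormal in $\Gamma$.
\end{lemma}

\begin{proof}
Given such an element, take a lift $g$ whose translation length $L > 0$ is least. Suppose its axis meets a relator line $\ell$ in length greater than $N + 2p$. If $L > N$, then (S) gives a lift with smaller translation length. If $L \leq N$, then $\ell$ and $g\ell$ share more than $p$ edges, so $g \in K$ by $(\dagger)_3$. Both are impossible, so the axis is taut. By (G) no positive power of $g$ lies in $K$. Since $A$ and $B$ are torsion-free, so is $\Gamma$.

Suppose $A$ is not malnormal. Then some $a \in A \setminus \{1\}$ fixes a vertex of $Y$ which is of the same type as the image of $v$ but different from it. Let $y$ be a lift of this vertex nearest to $v$. Then $d(v, y) \geq 2$, and $ay = zy$ for some $z \in K$. By (S), the segment $[v, y]$ meets each relator line in length at most $N$.

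By $(\dagger)_1$ the element $a$ fixes no segment of length $2$, so $z \neq 1$. Let $b$ be the last point of $[v, y]$ fixed by $a$. By (G) some relator line $\ell$ contains the first $N - 5p$ edges of both $[b, y]$ and $[b, ay]$. Then $\ell$ and $a\ell$ share more than $p$ edges, so $a \in K$, a contradiction. The argument for $B$ is the same.
\end{proof}

We next describe the relators. Suppose that $x \in C$, $k \in B \setminus C$, $h \in A \setminus C$ and $r = x^{-1}w(k, h)$. Let $(s_j)_{j \in \mathbb{Z}}$ be the sequence of period $2N$ with
$$(s_1, \ldots, s_{2N}) = (x^{-1}k, h, k^2, h, \ldots, k^N, h).$$
Put $u_0 = 1$ and $u_j = u_{j-1}s_j$ for all $j \in \mathbb{Z}$. The consecutive edges of $\ell_r$ are the $u_je$.

\begin{lemma}\label{relators} Assume $(\dagger)_1$. Let $\R$ consist of elements $r_{\alpha} = x_{\alpha}^{-1}w(k_{\alpha}, h_{\alpha})$ as above, and suppose that $k_{\alpha}^m \notin Ck_{\alpha'}^{m'}C$ whenever $\alpha \neq \alpha'$ and $m, m' \neq 0$. Then $(\dagger)_2$ and $(\dagger)_3$ hold.
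\end{lemma}

\begin{proof}
Only $(\dagger)_3$ needs checking. We use primes for the data of $r'$. There are $\epsilon = \pm 1$ and $d \in \mathbb{Z}$ such that $u_je = \gamma u'_{\epsilon j + d}e$ for $21$ consecutive $j$. Put $c_j = u_j^{-1}\gamma u'_{\epsilon j + d} \in C$. For $20$ consecutive $j$ we obtain
$$s_j = c_{j-1}\sigma_jc_j^{-1},$$
where the $\sigma_j$ are cyclically consecutive syllables of $(r')^{\epsilon}$. For even $j$ this reads $h = c_{j-1}(h')^{\epsilon}c_j^{-1}$. By malnormality the pair $(c_{j-1}, c_j) = (b, a)$ is the same for all these even $j$.

At least nine odd $j$ have both neighbors in the range, and at most two of them involve the first syllable of $r$ or of $r'$. Two consecutive ones among the rest give
$$k^m = a(k')^{m'}b^{-1}, \qquad k^{m+1} = a(k')^{m'+1}b^{-1},$$
where $2 \leq m \leq N$ and $2 \leq \epsilon m' \leq N$. By hypothesis $r$ and $r'$ are the same relator, so $k' = k$ and $h' = h$. The two equations give $k = aka^{-1}$ and then $k^{m - m'} = b^{-1}a \in C$. Hence $m = m'$, so that $\epsilon = 1$ and $2N$ divides $d$. Now $h = bha^{-1}$ forces $a = b = 1$. Thus $u_j = \gamma u_{j+d} = \gamma r^{d/2N}u_j$ for some $j$, and $\gamma \in \langle r \rangle$.
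\end{proof}

Suppose $A_0 \leq A$ and $B_0 \leq B$ satisfy $A_0 \cap C = B_0 \cap C = C_0$. By the normal form theorem, $P_0 = \langle A_0, B_0 \rangle$ is $A_0 *_{C_0} B_0$, it meets $A$ in $A_0$ and $B$ in $B_0$, and its Bass--Serre tree is the subtree $T_0 = P_0e$. Call the pair $(A_0, B_0)$ \emph{full} if, whenever $\gamma\ell_r$ has at least $N/2$ edges in $T_0$, both $r$ and $\gamma$ lie in $P_0$.

Say that a subgroup $H$ is \emph{transverse} to a subgroup $U$ if $s' = usu'$, with $s, s' \in H \setminus U$ and $u, u' \in U$, implies $u \in H$ (and hence $u' \in H$).

\begin{lemma}\label{sub} Assume $(\dagger)_1$--$(\dagger)_3$. Let $(A_0, B_0)$ be full, and let $\Gamma_0$ be the image of $P_0$ in $\Gamma$. Then the following hold, as do their analogues with $A$ and $B$ interchanged.
\begin{enumerate}
\item[$(*)_1$] $\Gamma_0$ is the quotient of $P_0$ by the normal closure in $P_0$ of $\R \cap P_0$, and $\Gamma_0 \cap A = A_0$.
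\item[$(*)_2$] If $A_0$ and $B_0$ are transverse to $C$, then $\Gamma_0$ is transverse to $A$.
\item[$(*)_3$] Let $(A_1, B_1)$ be another full pair, generating $\Gamma_1 \leq \Gamma$. Suppose $A_2 \leq A_0 \cap A_1$ and $B_2 \leq B_0 \cap B_1$ satisfy $A_0C \cap A_1C = A_2C$ and $B_0C \cap B_1C = B_2C$. Then $\Gamma_0A \cap \Gamma_1A = \langle A_2, B_2 \rangle A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K_0$ be the normal closure in $(*)_1$. Take $g \in P_0$ with image in $A$, and multiply it by an element of $K_0$ so as to minimize $d(v, gv)$. Write $gv = zv$ with $z \in K$. If $z \neq 1$, then (G), fullness and (S) contradict minimality. So $g \in P_0 \cap A = A_0$. If the image of $g$ is trivial, it follows that $g = 1$. This proves $(*)_1$.

For $(*)_2$, let $s' = usu'$ with $s, s' \in \Gamma_0 \setminus A$ and $u, u' \in A$. Choose lifts $g, g' \in P_0$ of $s, s'$ such that $y = gv$ and $y' = g'v$ are as near to $v$ as possible. The segments $[v, y]$ and $[v, y']$ have length at least $2$. By fullness and (S) they meet each relator line in length at most $N$. Write $y' = zuy$ with $z \in K$.

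If $z \neq 1$, then by (G) some relator line $\gamma\ell_r$ has at least $N - 5p$ edges in each of $T_0$ and $uT_0$. Fullness gives $\gamma, u^{-1}\gamma \in P_0$, so $u \in P_0$. If $z = 1$, then $u$ takes the first two edges $ae, abe$ of $[v, y]$ to the first two edges $a'e, a'b'e$ of $[v, y']$. Here $a, a' \in A_0$ and $b, b' \in B_0 \setminus C$. So $c = (a')^{-1}ua$ lies in $C$ and $b' \in cbC$. Transversality gives $c \in B_0$, and again $u \in P_0$.

For $(*)_3$, let $T_1$ be the subtree belonging to $(A_1, B_1)$ and put $P_2 = \langle A_2, B_2 \rangle \leq P$. If $g \in P_2$, then any edge of $T_0 \cap T_1$ adjacent to $ge$ lies in $gA_2e$ or $gB_2e$, by hypothesis. As $T_0 \cap T_1$ is connected, it equals $P_2e$.

Now take a vertex of $Y$ with lifts $y_0 \in T_0$ and $y_1 \in T_1$, chosen as near to each other as possible. The segment $[y_0, y_1]$ lies in $T_0 \cup T_1$. If $y_0 \neq y_1$, then the relator line supplied by (G) has at least $N/2$ edges in one of these trees, say $T_0$. By fullness and (S) we can move $y_0$ nearer to $y_1$ by an element of $K \cap P_0$. Hence $y_0 = y_1 \in P_2e$, which proves $(*)_3$.
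\end{proof}

The next lemma is the source of property (1).

\begin{lemma}\label{special} Assume $(\dagger)_1$--$(\dagger)_3$. Suppose also that $A$ and $B$ are hyperbolic and virtually special, that $C$ is quasiconvex in both, and that $\R$ is finite. Then $\Gamma$ is hyperbolic and virtually special, and $A$ and $B$ are quasiconvex in $\Gamma$.
\end{lemma}

\begin{proof}
\emph{Step 1: hyperbolicity.} Fix a finite symmetric generating set $\Sigma$ of $A$. By Proposition \ref{hyp}(i), $A$ has a finite presentation relative to $C$ in which a trivial word of length $m$ has area at most $Mm$. Its relators, together with $\R$, give a finite presentation of $\Gamma$ relative to $B$.

A \emph{block} is a word over $\Sigma \cup C$ or a word over $B$. For a word $u$ over $\Sigma \cup B$, let $n(u)$ count its letters from $\Sigma$, and let $b(u)$ be the least number of blocks into which it can be cut. Adjacent letters from $B$ can be merged at no cost, so a block with $n$ letters from $\Sigma$ may be taken to have length at most $2n + 1$. We show by induction on $b(u)$ that if $u$ is trivial in $\Gamma$, then its area is at most $4Mn(u) + M'b(u)$ for a constant $M'$.

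Suppose that some block, with $n$ letters from $\Sigma$, represents an element of $C$. Replacing it by that element costs at most $4Mn$ and lowers $n(u)$ by $n$. This either lowers $b(u)$ or, if $b(u) = 1$, finishes the proof.

Otherwise the blocks are the syllables of a nontrivial element of $K$. By (G), some $N + 1$ consecutive blocks represent elements $c_{j-1}\sigma_jc_j^{-1}$, where $c_j \in C$ and the $\sigma_j$ are cyclically consecutive syllables of some $r^{\pm 1}$ with $r \in \R$. Rewrite these blocks in that form, and use $r$ once to exchange the $N + 1$ syllables for the other $N - 1$. This lowers $b(u)$. If the blocks had $n$ letters from $\Sigma$, then the cost is at most $2Mn + M_1$ and $n(u)$ changes by at most $M_1 - n$, where $M_1$ is independent of $u$. So $M' = (4M + 1)M_1$ works.

Thus $\Gamma$ is hyperbolic relative to $B$, and by symmetry also relative to $A$. By Proposition \ref{hyp}, $\Gamma$ is hyperbolic and $A$ and $B$ are quasiconvex. Using Lemma \ref{basic} we see that $C$ is malnormal and quasiconvex in $\Gamma$.

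\emph{Step 2: walls.} When measuring distances we identify an edge with its midpoint. Two edges of $T$ are \emph{opposite} if they lie on a common relator line at distance $N$. A \emph{wall} is a class of the equivalence relation on edges generated by opposition and translation by $K$. The group $\Gamma$ permutes the walls transitively.

Let $W$ be a wall. For $z \in K$, the parity of the number of edges of $W$ in $[y, zy]$ does not depend on the vertex $y$, and it defines a homomorphism $K \to \mathbb{Z}/2$. This homomorphism vanishes on conjugates of relators, because a period of a relator line consists of $N$ pairs of opposite edges. So it is trivial. Therefore $W$ divides the vertices of $Y$ into two sides, and the edges joining the two sides are exactly the images of the edges of $W$.

A \emph{gallery} is a sequence of edges $e_0, \ldots, e_m$ such that $e_{j-1}$ and $e_j$ are opposite on a relator line $\ell_j$, and $\ell_j \neq \ell_{j+1}$. If $e_0$ and $e'$ lie in the same wall, then there is a gallery from $e_0$ to an edge of $Ke'$. Indeed a shortest sequence of successively opposite edges will do, since $\ell_j = \ell_{j+1}$ implies $e_{j+1} \in Ke_{j-1}$.

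In a gallery, consecutive segments $[e_{j-1}, e_j]$ overlap in length at most $p$. So $[e_0, e_m]$ is a concatenation of segments of $\ell_1, \ldots, \ell_m$ with lengths between $N - 2p$ and $N$, the first having length at least $N - p$. A relator line which shares more than $p$ with the $j$-th segment is $\ell_j$, and then it shares at most $p$ with each neighboring segment. Hence $[e_0, e_m]$ is taut.

\emph{Step 3: the ends of a taut segment $\sigma$ with $L$ edges are separated by at least $L/(2N+1)$ walls.} Call an edge of $\sigma$ \emph{good} if no subsegment of $\sigma$ of length $2N/3$ starting at its midpoint lies in a relator line.

Every edge of $\sigma$ is within distance $N$ of a good edge. For if it is not good, then it lies in a segment $J = \sigma \cap \ell$, with $\ell$ a relator line, of length between $2N/3$ and $N + 2p$. From a middle edge of $J$, the segment $J$ extends more than $p$ and less than $2N/3$ in each direction. That edge is good by $(\dagger)_3$. It now suffices to show that the wall of a good edge $e_0$ contains no other edge $e'$ of $\sigma$.

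Suppose that it does, and take a gallery $e_0, \ldots, e_m = ze'$ with $z \in K$. By (G) and tautness, $m \geq 1$. Let $[e_0, e'] \cap [e_0, e_m] = [e_0, b]$. Since $e_0$ is good, $d(e_0, b) < 2N/3$, and in particular $z \neq 1$. The segments $[b, e']$ and $[b, e_m]$ are taut, so by (G) some relator line $\ell$ contains an initial part of length $N - 7p$ of each. Then $\ell$ shares length at least $N/3 - p > p$ with $\ell_1$, so $\ell = \ell_1$. This line contains $[e_0, b]$ and both initial parts, which is possible only if $b = e_0$. But then $e_0$ is not good, because $N - 7p > 2N/3$.

\emph{Step 4: the stabilizer $E \leq \Gamma$ of the wall of $e$ is quasiconvex.} Since $\R$ is finite, there is a finite set $\Phi \subseteq P$ such that the edges opposite to $e$ are exactly those of $C\Phi e$. The group $E$ is generated by $C$ and the image of $\Phi$, and each $\gamma \in E$ is the image of a product $c_0f_1c_1 \cdots f_mc_m$ with $c_j \in C$ and $f_j \in \Phi$. Take $m$ least. Then the edges $c_0f_1 \cdots f_je$ have distinct images in $Y$, and so they form a gallery.

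The segment joining its ends is taut and has length at least $m(N - 2p)$. By Step 3, $m$ is bounded by a linear function of the distance in $Y$ between the ends, and hence by a linear function of $|\gamma|$. By Proposition \ref{hyp}(ii) the same is true of $\sum_j |c_j|$. Since $C$ is finitely generated and undistorted in $\Gamma$, so is $E$. Thus $E$ is quasiconvex.

\emph{Step 5: conclusion.} Let $Z$ be the CAT(0) cube complex dual to the walls on the vertex set of $Y$ (see \cite{HrW}). Its hyperplane stabilizers are the conjugates of $E$. Each maximal cube is determined by its set of walls, and these walls cross pairwise. The vertices of $Y$ map equivariantly to vertices of $Z$, and the distance between two images is the number of separating walls.

Suppose that no relator line contains edges of both of the distinct walls $W$ and $W'$. Following galleries, we see that all edges of $W$ lie on one side of $W'$, and vice versa. The other two sides are then disjoint, because no edge of the connected graph $Y$ leaves their intersection. So $W$ and $W'$ do not cross.

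Consequently two crossing walls have edges within distance $2N$ on a relator line, and there are only finitely many $\Gamma$-orbits of crossing pairs. By Proposition \ref{hyp}(iii) there are only finitely many orbits of sets of pairwise crossing walls. Hence $\Gamma$ acts cocompactly on $Z$.

Let $V$ be a cell stabilizer. It is quasiconvex by Proposition \ref{hyp}(vi). By Lemma \ref{basic} and Step 3, an element which is not conjugate into $A$ or $B$ has unbounded orbits in $Z$, so it does not lie in $V$. By Proposition \ref{hyp}(iv) and (v), $V$ is virtually special. Now Proposition \ref{hyp}(vi) shows that $\Gamma$ is virtually special.
\end{proof}

\section{Construction and verification}\label{construction}

Fix $\kappa = \lambda^+$, the sets $D_{\beta, i}$ and the function $\pi$ of Proposition \ref{sets}. Write $D^+_{\beta, i} = D_{\beta, i} \cup \{\beta\}$. For $\alpha < \beta$, let $\rho(\alpha, \beta)$ be the unique $i$ with $\alpha \in D_{\beta, i+1} \setminus D_{\beta, i}$. For this $i$ we have $D^+_{\alpha, i} \subseteq D_{\beta, i+1}$.

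Let $F$ be the free group on $\{t_{\alpha} \mid \alpha < \kappa\}$. For $x \in F$, let $\supp x$ be the set of indices of the letters of $x$. For each $\alpha$, list the words supported in $\alpha + 1$ as $(y_{\alpha, \xi} : \xi < \lambda)$, allowing repetitions. We regard $\pi$ as taking its values in $F \times \lambda$, which has cardinality $\kappa$. If $\alpha < \beta$ and $\pi(\alpha, \beta) = (x, \xi)$, put
$$x_{\alpha\beta} = x, \qquad k_{\alpha\beta} = y_{\alpha, \xi}, \qquad h_{\alpha\beta} = y_{\beta, \xi}.$$

We now define sets $f(\alpha, \beta) \subseteq \alpha$ for $\alpha < \beta$. A set $S \subseteq \kappa$ is \emph{closed} if $f(\alpha, \beta) \subseteq S$ for all $\alpha < \beta$ in $S$, and $\cl S$ is the least closed set containing $S$. The definition is
$$f(\alpha, \beta) = \bigl(\supp x_{\alpha\beta} \cup \cl(\supp k_{\alpha\beta})\bigr) \cap D_{\alpha, i} \cap D_{\beta, i}, \qquad \text{where } i = \rho(\alpha, \beta).$$
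This is a recursion on $\beta$, since the closure of a subset of $\alpha + 1$ involves only pairs from $\alpha + 1$.

\begin{lemma}\label{closed} The closure of a finite set is finite. All ordinals, all sets $D_{\beta, i}$ and $D^+_{\beta, i}$, and all intersections of closed sets are closed. If $S \subseteq D_{\beta, i+1}$ is closed, then so is $S \cup D_{\beta, i}$.
\end{lemma}

\begin{proof}
Let $S$ be finite and nonempty, with $\gamma_1 = \max S$. By induction on $\gamma_1$, the values of $f$ on pairs from $\gamma_1 + 1$ are finite. Given $\gamma_1 > \cdots > \gamma_m$, let $\gamma_{m+1}$ be the largest element below $\gamma_m$ of the finite set $S \cup \bigcup_{a < b \leq m} f(\gamma_b, \gamma_a)$, if there is one. This decreasing sequence of ordinals stops. Because $f(\gamma_b, \gamma_a) \subseteq \gamma_b$, it skips no element of any of these finite sets. So its terms form a finite closed set containing $S$.

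Ordinals and intersections of closed sets are clearly closed. If $\gamma < \delta$ lie in $D^+_{\beta, i}$, then $\rho(\gamma, \delta) < i$, so $f(\gamma, \delta) \subseteq D_{\delta, i} \subseteq D_{\beta, i}$. Finally, let $\gamma < \delta$ lie in $D_{\beta, i+1}$, and suppose that one of them, say $\zeta$, lies in $D_{\beta, i}$. Then $\rho(\gamma, \delta) \leq i$, so $f(\gamma, \delta) \subseteq D_{\zeta, i} \subseteq D_{\beta, i}$. This proves the last assertion.
\end{proof}

Every group in the construction will be generated by elements named $t_{\alpha}$, for $\alpha$ in some closed set $V$, and will be denoted $G_V$. For $S \subseteq V$ we put $G_S = \langle t_{\alpha} \mid \alpha \in S \rangle$, and we read words supported in $V$ as elements of $G_V$. For closed sets $U \subseteq V$, write $U \sqsubseteq V$ if for all closed $S, S' \subseteq V$ we have
\begin{enumerate}
\item[$(t)_1$] $G_U$ is malnormal in $G_V$;
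\item[$(t)_2$] $G_S \cap G_U = G_{S \cap U}$;
\item[$(t)_3$] $G_S$ is transverse to $G_U$; and
\item[$(t)_4$] $G_SG_U \cap G_{S'}G_U = G_{S \cap S'}G_U$.
\end{enumerate}
In particular, $\emptyset \sqsubseteq V$ implies $G_S \cap G_{S'} = G_{S \cap S'}$. Also, if $U \sqsubseteq V$, then $U \sqsubseteq V'$ for every closed $V'$ between $U$ and $V$.

\begin{lemma}\label{order} The relation $\sqsubseteq$ is transitive. If $(U_j)$ and $(V_j)$ are nondecreasing chains with $U_j \sqsubseteq V_j$ for all $j$, then $\bigcup U_j \sqsubseteq \bigcup V_j$.
\end{lemma}

\begin{proof}
Let $U \sqsubseteq V \sqsubseteq W$ and let $S, S' \subseteq W$ be closed. Properties $(t)_1$ and $(t)_2$ are immediate. For $(t)_3$, let $s' = usu'$ with $s, s' \in G_S \setminus G_U$ and $u, u' \in G_U$. Either both $s$ and $s'$ lie outside $G_V$, and we use $V \sqsubseteq W$, or both lie in $G_{S \cap V}$, and we use $U \sqsubseteq V$.

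For $(t)_4$, let $sG_U = s'G_U$ with $s \in G_S$ and $s' \in G_{S'}$. There is $g \in G_{S \cap S'}$ with $sG_V = gG_V$. By $(t)_2$ we have $g^{-1}s \in G_{S \cap V}$ and $g^{-1}s' \in G_{S' \cap V}$. So $g^{-1}s \in G_{S \cap S'}G_U$, as required.

The second assertion holds because each instance of $(t)_1$--$(t)_4$ involves only finitely many elements.
\end{proof}

We build a chain $(G_{\beta} : \beta \leq \kappa)$ of torsion-free groups such that
\begin{equation}\label{outer}
\alpha \sqsubseteq \beta \quad \text{and} \quad D^+_{\delta, i} \sqsubseteq \beta \qquad \text{for all } \alpha \leq \beta,\ \delta < \beta,\ i < \lambda.
\end{equation}
Let $G_0$ be trivial, and take unions at limit ordinals. Lemma \ref{order} shows that \eqref{outer} persists at limits.

Suppose that $G_{\beta}$ is given. Abbreviate $D_i = D_{\beta, i}$ and $D^+_i = D^+_{\beta, i}$. For $i < \lambda$ the set $D_i$ is either empty or the union of the chain $(D^+_{\delta, i} : \delta \in D_i)$. So $D_i \sqsubseteq \beta$, and hence $D_i \sqsubseteq D_{i+1}$. We build a chain of torsion-free groups $G_{D^+_i} \geq G_{D_i}$, for $i \leq \lambda$, such that
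\begin{equation}\label{inner}
D_i \sqsubseteq D^+_i \quad \text{and} \quad D^+_j \sqsubseteq D^+_i \qquad \text{for all } j \leq i.
\end{equation}
The first term is the infinite cyclic group $\langle t_{\beta} \rangle$, and at limits we again take unions. The last term will be $G_{\beta + 1}$. Since $D_{\lambda} = \beta$, Lemma \ref{order} and \eqref{inner} then give \eqref{outer} for $\beta + 1$.

It remains to pass from $i$ to $i + 1$. Put
$$A = G_{D^+_i}, \qquad B = G_{D_{i+1}}, \qquad C = G_{D_i},$$
so that $(\dagger)_1$ holds. Call $\alpha \in D_{i+1} \setminus D_i$ \emph{active} if
\begin{itemize}
\item $\supp x_{\alpha\beta} \subseteq D_{\alpha, i} \cap D_i$, $\supp k_{\alpha\beta} \subseteq D^+_{\alpha, i}$ and $\supp h_{\alpha\beta} \subseteq D^+_i$; and
\item $k_{\alpha\beta} \notin G_{\alpha}$ and $h_{\alpha\beta} \notin C$.
\end{itemize}
The first condition ensures that $x_{\alpha\beta} \in C$, $k_{\alpha\beta} \in B$ and $h_{\alpha\beta} \in A$. Let $\R$ consist of the elements
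$$r_{\alpha} = x_{\alpha\beta}^{-1}\,w(k_{\alpha\beta}, h_{\alpha\beta}) \in A *_C B$$
for active $\alpha$. We define $G_{D^+_{i+1}}$ to be the quotient of $A *_C B$ by the normal closure of $\R$.

\begin{lemma}\label{step} The set $\R$ satisfies $(\dagger)_2$ and $(\dagger)_3$. For each closed $S \subseteq D^+_{i+1}$, the pair $(A_0, B_0) = (G_{S \cap D^+_i}, G_{S \cap D_{i+1}})$ is full, and $r_{\alpha} \in P_0$ only if $\alpha \in S$. The group $G_{D^+_{i+1}}$ is torsion-free and contains $A$ and $B$, and \eqref{inner} holds for $i + 1$.
\end{lemma}

\begin{proof}
Let $\alpha$ be active and $k = k_{\alpha\beta}$. We first prove the following.
\begin{enumerate}
\item[$(\ddagger)$] Let $Q \subseteq D_{i+1}$ be closed, and suppose $k^m \in CG_QC$ with $m \neq 0$. Then $\alpha \in Q$. If also $f(\alpha, \beta) \subseteq Q$, then $k^m \in G_Q$.
\end{enumerate}
Put $Q' = \cl(\supp k) \subseteq D^+_{\alpha, i}$. The set $Q \cup D_i$ is closed by Lemma \ref{closed}, and $\emptyset \sqsubseteq \beta$. So $k^m \in G_{(Q \cup D_i) \cap Q'}$. Since $G_{\alpha}$ is malnormal in the torsion-free group $G_{\beta}$, we have $k^m \notin G_{\alpha}$. Hence $\alpha \in Q \cup D_i$, which means that $\alpha \in Q$. The second assertion follows from $D_i \cap Q' \subseteq f(\alpha, \beta)$.

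Taking $Q = \emptyset$ in $(\ddagger)$ shows that $k \notin C$. Taking $Q = D_{i+1} \cap \alpha$ shows that $k^m \notin C\langle k_{\alpha'\beta} \rangle C$ for active $\alpha' < \alpha$. Lemma \ref{relators} now gives $(\dagger)_2$ and $(\dagger)_3$. By Lemma \ref{basic}, the quotient is torsion-free and contains $A$ and $B$ as malnormal subgroups.

Let $S \subseteq D^+_{i+1}$ be closed. Since $D_i \sqsubseteq D^+_i$ and $D_i \sqsubseteq D_{i+1}$, both $A_0$ and $B_0$ meet $C$ in $C_0 = G_{S \cap D_i}$ and are transverse to $C$. Suppose $\gamma\ell_{r_{\alpha}}$ has at least $N/2$ edges in $T_0$. Then $\beta \in S$, for otherwise $P_0 = B_0$ and $T_0$ has diameter at most $2$.

In the notation preceding Lemma \ref{relators}, we have $\gamma u_j = d_jc_j$ with $d_j \in P_0$ and $c_j \in C$, for at least $N/2$ consecutive $j$. Thus $c_{j-1}s_jc_j^{-1} = d_{j-1}^{-1}d_j$ lies in $A_0$ or in $B_0$, according as $s_j$ lies in $A$ or in $B$. Choose three consecutive syllables $k^m, h, k^{m+1}$ in this range, where $k = k_{\alpha\beta}$ and $h = h_{\alpha\beta}$.

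Apply $(\ddagger)$ with $Q = S \cap D_{i+1}$. It gives $\alpha \in S$, and so $f(\alpha, \beta) \subseteq Q$ because $S$ is closed. Hence $x_{\alpha\beta} \in C_0$ and $k^m, k^{m+1} \in B_0$, so that $k \in B_0$. By transversality, the four elements $c_j$ adjacent to these two syllables lie in $C_0$. It follows that $h \in A_0$. Therefore $r_{\alpha}$ and all the $u_j$ lie in $P_0$, and so does $\gamma$. This proves fullness. If $r_{\alpha} \in P_0$, then its axis lies in $T_0$, and we have just seen that $\alpha \in S$.

Finally, the image of $P_0$ is $G_S$. So $(*)_1$, $(*)_2$ and $(*)_3$ give $(t)_2$, $(t)_3$ and $(t)_4$ for both $U = D^+_i$ and $U = D_{i+1}$, with $V = D^+_{i+1}$. In $(*)_3$ we take for $(A_2, B_2)$ the pair belonging to $S \cap S'$. Transitivity completes the proof of \eqref{inner}.
\end{proof}

The chain is now defined, and we put $G = G_{\kappa}$. For each $\beta$ there is a homomorphism
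$$\chi_{\beta}: G_{\beta + 1} \to \mathbb{Z}/2, \qquad \chi_{\beta}(t_{\beta}) = 1, \quad \chi_{\beta}(G_{\beta}) = 0.$$
Indeed it extends over each step of the inner chain, because $b$ occurs an even number of times in $w(a, b)$. In particular $t_{\beta} \notin G_{\beta}$. So $|G| = \kappa$, while $|G_{\beta}| \leq \lambda$ for $\beta < \kappa$.

\begin{lemma}\label{local} If $S$ is finite and closed, then $G_S$ is hyperbolic and virtually special.
\end{lemma}

\begin{proof}
We use induction on $|S|$, proving also that $G_{S \cap D^+_{\delta, j}}$ is quasiconvex in $G_S$ for all $\delta \in S$ and $j < \lambda$. This is clear if $|S| \leq 1$. Otherwise let $\beta = \max S$, and let $i$ be the largest value of $\rho(\alpha, \beta)$ for $\alpha \in S \cap \beta$. Then $S \subseteq D^+_{\beta, i+1}$. Put
$$A_0 = G_{S \cap D^+_{\beta, i}}, \qquad B_0 = G_{S \cap \beta}, \qquad C_0 = G_{S \cap D_{\beta, i}}.$$
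The first two index sets are proper closed subsets of $S$. The third is either empty or equal to $S \cap D^+_{\delta, i}$, where $\delta$ is its largest element. So by induction $A_0$ and $B_0$ are hyperbolic and virtually special, and $C_0$ is quasiconvex in both.

By Lemma \ref{step} and $(*)_1$, the group $G_S$ is the quotient of $P_0 = A_0 *_{C_0} B_0$ by the normal closure of the finite set $\R \cap P_0$. Conditions $(\dagger)_1$--$(\dagger)_3$ are inherited from $A *_C B$. By Lemma \ref{special}, $G_S$ is hyperbolic and virtually special, and $A_0$ and $B_0$ are quasiconvex in it.

Finally, consider $G_{S \cap D^+_{\delta, j}}$. By induction it is quasiconvex in $B_0$ if $\delta < \beta$, and in $A_0$ if $\delta = \beta$ and $j \leq i$. In the remaining case it equals $G_S$.
\end{proof}

\begin{lemma}\label{onto} If $X \subseteq G$ has cardinality $\kappa$ and $g \in G$, then $g = w(a, b)$ for some $a, b \in X$.
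\end{lemma}

\begin{proof}
Represent $g$ by $x \in F$. For $\kappa$ many $\alpha$ above $\supp x$, some word $y_{\alpha, \xi}$ represents an element of $X \setminus G_{\alpha}$. Since $\kappa$ is regular and larger than $\lambda$, there are fixed $\xi, j < \lambda$ and a set $I$ of $\kappa$ many such $\alpha$, all using this $\xi$, with
$$\supp x \subseteq D_{\alpha, j} \quad \text{and} \quad \supp y_{\alpha, \xi} \subseteq D^+_{\alpha, j} \qquad \text{for } \alpha \in I.$$
By Proposition \ref{sets}(iii) we may assume that $\rho(\alpha, \beta) \geq j$ for all $\alpha < \beta$ in $I$. By Proposition \ref{sets}(ii), some such pair has $\pi(\alpha, \beta) = (x, \xi)$. Then $\alpha$ was active at step $\rho(\alpha, \beta)$ of the construction of $G_{\beta + 1}$. Hence $g = w(y_{\alpha, \xi}, y_{\beta, \xi})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The group $G$ is torsion-free, so (1) follows from Lemmas \ref{closed} and \ref{local} and Proposition \ref{hyp}(v). The final assertion of the theorem is Lemma \ref{onto}, and it implies (2). Since $\kappa$ is regular, every subset of cardinality at most $\lambda$, and thus every proper subgroup, lies in some $G_{\beta}$ with $\beta < \kappa$. Each $G_{\beta}$ is malnormal in $G$ by \eqref{outer}.

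If $1 \neq g \in G_{\beta}$, then the centralizer of $g$ lies in $G_{\beta}$. So $g$ has $\kappa$ conjugates, and they generate $G$. This is (3).

Let $H$ be a proper subgroup, say $H \leq G_{\beta}$. It is not maximal, since $G_{\beta} < G_{\beta + 1} < G$. The subgroup $\langle H, t_{\beta}^{-1}Ht_{\beta} \rangle$ lies in the kernel of $\chi_{\beta}$, while $t_{\beta}$ does not. So $H$ is not abnormal, and (4) holds.

Let $n$ be the length of the positive word $w$, so that $X^n = G$ whenever $|X| = \kappa$. In a Hausdorff group topology on $G$, some neighborhood $U$ of $1$ has $U^n \neq G$. Then $U \subseteq G_{\beta}$ for some $\beta < \kappa$. Hence the neighborhood $U \cap t_{\beta}^{-1}Ut_{\beta}$ equals $\{1\}$, which proves (5).

Finally, let $G$ act isometrically on a metric space with base point $o$. For some integer $m$ the set $\{g \in G \mid d(o, go) \leq m\}$ has cardinality $\kappa$. Then $d(o, go) \leq nm$ for every $g \in G$, which proves (6).
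\end{proof}

\begin{remark}
The group $G$ is not locally nilpotent, since it is simple and nonabelian. So the question of \cite{KRV}, whether a group without proper abnormal subgroups is locally nilpotent, has a negative answer even for simple groups which are locally linear. Our argument relies on the J\'onsson property, and it does not produce a countable locally residually finite group satisfying (3) and (4).
\end{remark}

\end{document}
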